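\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

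\title[The trace formula for Witt vector cohomology]{An elementary proof of the trace formula for Witt vector cohomology of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou showed that the number of rational points of a proper scheme over a field with $p^a$ elements is congruent modulo $p^{\min\{a,n\}}$ to the alternating trace of Frobenius on Witt vector cohomology of length $n$, provided that this cohomology is free. His proof rests on a congruence which Berthelot, Bloch and Esnault obtained from rigid cohomology. We prove both results by a \v{C}ech computation on projective space, using only coherent cohomology, Chow's lemma and Weierstrass preparation.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a proper scheme over a finite field $k$ with $q=p^a$ elements, and let $F$ be the absolute Frobenius. Katz \cite{Katz} showed that coherent cohomology determines the number of rational points modulo $p$:
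\begin{equation}\label{eq-Katz}\tag{A}
\sum_{i}(-1)^i\Tr(F^a\mid H^i(X,\OO_X))\equiv \#X(k) \mod p.
\end{equation}
Berthelot, Bloch and Esnault \cite[Corollary~1.3]{BBE}, extending work of Bloch and Illusie on smooth varieties, showed that Witt vector cohomology determines it modulo $q$:
\begin{equation}\label{eq-BBE}\tag{B}
\sum_{i}(-1)^i\Tr(F^a\mid H^i(X,W\OO_X)\otimes\Q)\equiv \#X(k) \mod q.
\end{equation}
The subject of this paper is the formula for Witt vectors of finite length, due to Chatzistamatiou \cite[Theorem~1]{Cha}.

\begin{introthm}[cf. Corollary \ref{cor-main}]\label{intro-main}
Let $X$ be a proper $k$-scheme and $n\geq 1$. Suppose that every $H^i(X,W_n\OO_X)$ is free over $W_n(k)$. Then
$$
\sum_{i}(-1)^i\Tr(F^a\mid H^i(X,W_n\OO_X))\equiv \#X(k) \mod p^{\min\{a,n\}}.
$$
\end{introthm}

The proof in \cite{Cha} reduces the theorem to \eqref{eq-Katz} and \eqref{eq-BBE} by means of Frobenius stable cohomology and Euler classes of perfect complexes. Most of the difficulty lies in \eqref{eq-BBE}. The only proof of \eqref{eq-BBE} for arbitrary proper $X$ that we know of is the one in \cite{BBE}. It combines the trace formula for rigid cohomology with a comparison between rigid and Witt vector cohomology. The comparison in turn uses de Jong's alterations, cohomological descent and the slope spectral sequence of the de Rham--Witt complex.

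We give a proof of Theorem \ref{intro-main} which needs none of these tools. Neither \eqref{eq-Katz} nor \eqref{eq-BBE} is assumed; both are proved along the way (Theorem \ref{thm-congruence}). We do not recover the comparison isomorphism of \cite{BBE}, and we do not discuss the vanishing theorem for affine schemes in \cite{Cha}, which is independent of the trace formula.

The main step concerns the ideal $\II$ of a hypersurface $f=0$ in $\PP^N$. We represent classes in $H^N(\PP^N,W\II)$ by \v{C}ech cocycles $[f]\,y$, where $[f]$ is the Teichm\"uller lift and $y$ is a series in monomials with exponents in $\Z[1/p]$. On these cocycles $F^a$ acts by
$$
y\mapsto [f]^{q-1}F^a(y).
$$
Truncating this operator to finitely many monomials gives a matrix whose trace is a sum of coefficients of $[f]^{q-1}$. Up to sign, this sum counts the points of the complement modulo $q$, because $[f]^{q-1}$ takes only the values $0$ and $1$ on $k^{N+1}$. A presentation of $H^N(\PP^N,W\II)$ over $W(k)[[V^a]]$ shows that the truncation has the correct trace modulo $q$. The general case follows by inclusion--exclusion and blowing up, and the passage to finite length is linear algebra.

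\subsection*{Acknowledgements}
The plan of reducing to hypersurfaces and computing there is that of Katz's proof of \eqref{eq-Katz}. Counting points with $f^{q-1}$ goes back to Chevalley and Warning, and sums over Teichm\"uller points are used in \cite{Ax}. The description of Witt vectors by fractional monomials is Deligne's (see \cite[I.2]{Illusie}), and \v{C}ech cocycles were used by Stienstra \cite{Stienstra} to compute the formal groups of hypersurfaces. The finiteness and invariance properties in Section \ref{subsec-Witt} are special cases of results in \cite[\S2]{BBE}. The observation that freeness for $n\geq2$ forces $F$ to be bijective, and its use in deducing Theorem \ref{intro-main} from \eqref{eq-BBE}, come from \cite{Cha}. We reprove what we need from these sources. Our contribution is the direct computation modulo $q$ in Section \ref{sec-hyp}.

\section{The trace of Frobenius on Witt vector cohomology}

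\subsection{}
We write $W=W(k)$, $K=W[1/p]$ and $M_K=M\otimes_WK$. A congruence modulo $q$ in $K$ means that the difference lies in $qW$.

Let $\Lambda=W[[t]]$. By Weierstrass preparation and division \cite[\S7.1]{Washington}, every nonzero element of $\Lambda_K$ is the product of an element of $K^\times$, an element of $1+t\Lambda$, and a monic polynomial $g\in W[t]$ with $\Lambda_K/(g)=K[t]/(g)$. Thus $\Lambda_K$ is a principal ideal domain with unit group $K^\times\cdot(1+t\Lambda)$.

\begin{lemma}\label{lemma-trace}
Let $M$ be a finitely generated $\Lambda$-module such that $M/tM$ is a finite group.
\begin{itemize}
\item[(i)] The $K$-vector space $M_K$ is finite dimensional, and $t$ acts on it by an automorphism $\theta$.
\item[(ii)] Suppose that $t$ is injective on $M$. Let $P$ be a free $W$-module of finite rank and $\pi:P\to M$ a $W$-linear map with $M=\pi(P)+tM$. Put $P'=\pi^{-1}(tM)$. Let $\beta$ be an endomorphism of $P_K$ such that
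$$
\beta(y)\in P\quad\text{and}\quad \pi(y)\equiv t\,\pi(\beta(y)) \mod t^2M\qquad\text{for all $y\in P'$.}
$$
Then $\Tr(\theta^{-1})-\Tr(\beta)\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i): Since $tM_K=M_K$, the $\Lambda_K$-module $M_K$ has no nonzero free summand. Hence it is a finite sum of modules $K[t]/(g_j)$, and the surjective map $\theta$ is bijective. Note that $\prod_j g_j$ is the characteristic polynomial of $\theta$.

For (ii): Extend $\pi$ to a $\Lambda$-linear map $P\otimes_W\Lambda\to M$. It is surjective by Nakayama's lemma. Applying the hypothesis to a basis of $P'$, we find a $W$-linear map $\gamma:P'\to P\otimes\Lambda$ such that the $\Lambda$-linear map
$$
A:P'\otimes\Lambda\to P\otimes\Lambda,\qquad A(y)=y-t\beta(y)-t^2\gamma(y)\quad(y\in P'),
$$
satisfies $\pi\circ A=0$. Modulo $t$, the surjection $\coker(A)\to M$ becomes the isomorphism $P/P'\to M/tM$. Since $t$ is injective on $M$, the kernel $C$ of this surjection satisfies $C/tC=0$. Thus $C=0$ and $M=\coker(A)$.

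As $P/P'$ is finite, we have $P'_K=P_K$, and we can view $A$ as an endomorphism of $P\otimes\Lambda_K$ with cokernel $M_K$. By the theory of elementary divisors,
$$
\det(A)=\eta\cdot\det(1-t\theta^{-1})\quad\text{for some $\eta\in\Lambda_K^\times$.}
$$
Both determinants have constant term $1$, so $\eta\in1+t\Lambda$. Their coefficients of $t$ are $-\Tr(\beta)$ and $-\Tr(\theta^{-1})$, and the claim follows.
\end{proof}

\subsection{}\label{subsec-Witt}
On Witt vectors $y=(y_0,y_1,\dots)$ over a $k$-algebra we have
$$
F(y)=(y_0^p,y_1^p,\dots),\qquad V(y)=(0,y_0,y_1,\dots),\qquad [b]\,y=(b^{p^i}y_i)_{i\geq0},
$$
where $[b]=(b,0,0,\dots)$. Moreover $FV=VF=p$. The maps $F$ and $V$ are $\sigma$-linear and $\sigma^{-1}$-linear, where $\sigma$ is the Frobenius of $W$. Therefore
$$
\phi:=F^a\quad\text{and}\quad t:=V^a
$$
are $W$-linear, and $\phi t=t\phi=q$.

Let $X$ be a proper $k$-scheme and $\II\subset\OO_X$ a coherent ideal. Let $W_n\II\subset W_n\OO_X$ be the sheaf of vectors with all components in $\II$. There are exact sequences
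\begin{equation}\label{eq-ses}
0\to W_m\II\xr{V^n}W_{m+n}\II\to W_n\II\to0.
\end{equation}
By induction on $n$, the groups $H^i(X,W_n\II)$ are finite and can be computed by the \v{C}ech complex of a finite affine covering. Put
$$
M^i=H^i(X,W\II):=\varprojlim_nH^i(X,W_n\II).
$$
Inverse limits of finite groups are exact, so \eqref{eq-ses} gives a long exact sequence
\begin{equation}\label{eq-les}
\dots\to M^i\xr{V^n}M^i\to H^i(X,W_n\II)\xr{\delta}M^{i+1}\to\dots
\end{equation}
compatible with $F$. In particular $M^i/t^jM^i\subset H^i(X,W_{ja}\II)$ for all $j\geq1$. It follows that $M^i=\varprojlim_jM^i/t^jM^i$ and that $M^i/tM^i$ is finite. Hence $M^i$ is a finitely generated $\Lambda$-module, and $M^i_K$ is finite dimensional by Lemma \ref{lemma-trace}(i).

\begin{definition}
Let $U\subset X$ be the complement of the subscheme defined by $\II$. We set
$$
T(X,\II)=\sum_i(-1)^i\Tr(\phi\mid M^i_K),\qquad
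\bar T(X,\II)=\sum_i(-1)^i\Tr(\phi\mid H^i(X,\II)),
$$
and
$$
\eps(X,\II)=\bigl(T(X,\II)-\#U(k),\ \bar T(X,\II)-\#U(k)\bigr)\in (K/qW)\times k.
$$
We write $\eps(X)$ for $\eps(X,\OO_X)$.
\end{definition}

Together, the congruences \eqref{eq-Katz} and \eqref{eq-BBE} say that $\eps(X)=0$.

\begin{lemma}\label{lemma-additive}
Let $X$ be proper over $k$, and let $Z\subset X$ be a closed subscheme with ideal $\II$.
\begin{itemize}
\item[(i)] We have $\eps(X,\II)=\eps(X)-\eps(Z)$.
\item[(ii)] We have $\eps(X)=\eps(X_{\rm red})$. In particular, $\eps$ is defined on closed subsets of $X$.
\item[(iii)] For closed subsets $X_1,X_2$ we have $\eps(X_1\cup X_2)+\eps(X_1\cap X_2)=\eps(X_1)+\eps(X_2)$.
\item[(iv)] If $g:X'\to X$ is the blow-up of $\II$, then $\eps(X)-\eps(Z)=\eps(X')-\eps(g^{-1}Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from the sequences $0\to W_n\II\to W_n\OO_X\to W_n\OO_Z\to0$. If $\II$ is nilpotent, then a fixed power of $\phi$ kills every $W_n\II$, and $U$ is empty. Hence $\eps(X,\II)=0$, which gives (ii).

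Next, let $g:X'\to X$ be a proper morphism which is an isomorphism over $X\setminus Z$. Suppose that $g^*:H^*(X,\II)\to H^*(X',\II\OO_{X'})$ is bijective. By \eqref{eq-ses} and the five lemma, the same holds for all $W_n\II$, and thus in the limit. So $\eps(X,\II)=\eps(X',\II\OO_{X'})$, that is,
$$
\eps(X)-\eps(Z)=\eps(X')-\eps(g^{-1}Z).
$$

For (iii): We may suppose that $X=X_1\cup X_2$ and that all three schemes are reduced. Take $Z=X_1$ and let $g$ be the inclusion of $X_2$. The ideals of $X_1$ and $X_2$ intersect in zero, so $\II\cong g_*(\II\OO_{X_2})$ and the above applies.

For (iv): The ideal $\II\OO_{X'}$ is the sheaf $\OO(1)$ on $X'={\rm Proj}\bigoplus_r\II^r$. By Serre's theorems \cite[2.2, 2.3]{EGA}, for large $r$ we have $g_*(\II^r\OO_{X'})=\II^r$ and $R^ig_*(\II^r\OO_{X'})=0$ for $i>0$. So the above applies to $\II^r$, and we conclude by (ii).
\end{proof}

\section{The complement of a hypersurface}\label{sec-hyp}

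\subsection{}
Let $N\geq1$ and $R=k[x_0^{\pm1},\dots,x_N^{\pm1}]$. Let $R_j\subset R$ be the subring spanned by the monomials in which $x_j$ has exponent $\geq0$. For $u\in\Z[1/p]^{N+1}$ we put $|u|=\sum_ju_j$, and we let $h(u)$ be the least integer $h\geq0$ with $p^hu\in\Z^{N+1}$. We say that $y\in W(R)$ has \emph{weight} $e\in\Z$ if each component $y_i$ is homogeneous of degree $p^ie$.

Consider the ring of series
$$
\sum_{u\in\Z[1/p]^{N+1}}c_ux^u,\qquad c_u\in W,\quad c_u\to0.
$$
It is $p$-adically complete and $p$-torsion free, and its reduction modulo $p$ is the perfect closure $R^\perf$ of $R$. These properties characterize $W(R^\perf)$ \cite[II, \S\S4--6]{Serre}, so we may identify the two rings. The elements $x^u$ have $p^i$-th roots for all $i$, hence are Teichm\"uller lifts. Consequently $\phi(x^u)=x^{qu}$ and
\begin{equation}\label{eq-monomial}
V^i[\lambda x^v]=p^i[\lambda^{1/p^i}]\,x^{v/p^i}\qquad(\lambda\in k,\ v\in\Z^{N+1}).
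\end{equation}
The first $i$ components of a Witt vector vanish if and only if all its coefficients $c_u$ are divisible by $p^i$.

\begin{lemma}\label{lemma-series}
The subring $W(R)\subset W(R^\perf)$ consists of the series with $c_u\in p^{h(u)}W$ for all $u$. Such a series lies in $W(R_j)$ if and only if it is supported on $\{u_j\geq0\}$. It has weight $e$ if and only if it is supported on $\{|u|=e\}$.
\end{lemma}

\begin{proof}
Let $G$ be $W(R)$, or $W(R_j)$, or the set of vectors of weight $e$. Then $G$ is a closed subgroup of $W(R^\perf)$; in the last case this holds because the addition polynomials are weighted homogeneous. If $y\in G$ has first nonzero component $y_i=\sum_v\lambda_vx^v$, then each $V^i[\lambda_vx^v]$ lies in $G$, and $y-\sum_vV^i[\lambda_vx^v]\in V^{i+1}W(R)$. Thus $G$ is topologically generated by the elements \eqref{eq-monomial} which it contains. This gives all three statements.
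\end{proof}

\subsection{}
Let $f\in k[x_0,\dots,x_N]$ be a nonzero form of degree $d\geq1$, and let $\II\cong\OO(-d)$ be the ideal it defines on $\PP^N$. Then $\II$, and therefore every $W_n\II$, has cohomology only in degree $N$. Put $M=H^N(\PP^N,W\II)$. By \eqref{eq-les}, $t$ is injective on $M$ and $M/tM=H^N(\PP^N,W_a\II)$.

Let $I$ and $I_j$ be the degree zero parts of $fR$ and $fR_j$. The standard covering of $\PP^N$ gives $H^N(\PP^N,W_n\II)=W_n(I)/\sum_jW_n(I_j)$. In the limit we obtain a $W$-linear map $\cl:W(I)\to M$. It commutes with $t$, vanishes on $J:=\sum_jW(I_j)$, and induces an isomorphism
\begin{equation}\label{eq-Cech}
W(I)/(tW(I)+J)\xr{\cong}M/tM.
\end{equation}

Let $E\subset W(R)$ be the $W$-module of vectors of weight $-d$, and let $E_j=E\cap W(R_j)$. Looking at components, we see that $[f]E\subset W(I)$, $[f]E_j\subset W(I_j)$ and $[f]^{q-1}\phi(E)\subset E$. We define a finite set and a submodule of $E$ by
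$$
\Delta=\{u\in q^{-1}\Z^{N+1};\ |u|=-d,\ u_j<0\text{ for all }j\},\qquad
P=\bigoplus_{u\in\Delta}W\,p^{h(u)}x^u.
$$
Let $\rho:E\to P$ be the projection which discards the terms with $u\notin\Delta$. It vanishes on every $E_j$. Finally, we define $W$-linear maps
\begin{align*}
\pi&:E\to M,& \pi(y)&=\cl([f]\,y),\\
\psi&:P\to P,& \psi(y)&=\rho\bigl([f]^{q-1}\phi(y)\bigr).
\end{align*}

\begin{lemma}\label{lemma-key}
The following statements hold.
\begin{itemize}
\item[(i)] For all $z\in E$ we have $\pi(z)\equiv\pi(\rho(z))$ modulo $tM$.
\item[(ii)] We have $M=\pi(P)+tM$.
\item[(iii)] If $y\in P$ and $\pi(y)\in tM$, then there is $z\in E$ with $\pi(y)=t\,\pi(z)$ and $\psi(y)=q\,\rho(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i): An exponent $u$ occurring in $z-\rho(z)$ has $u_j\geq0$ for some $j$, or has $h(u)>a$. By Lemma \ref{lemma-series}, $z-\rho(z)$ is therefore the sum of an element of $\sum_jE_j$ and an element $z'\in E$ whose coefficients are divisible by $q$. The first $a$ components of $z'$ vanish, so $[f]z'\in tW(I)$. Since $\pi(E_j)=0$, the claim follows.

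For (ii): The sheaf $\II/\II^{p^i}$ is supported in dimension $<N$, so the map $H^N(\PP^N,\II^{p^i})\to H^N(\PP^N,\II)$ is surjective. Thus every $b\in I$ can be written as $b=f^{p^i}g+\sum_jb_j$, with $b_j\in I_j$ and $g\in R$ homogeneous of degree $-p^id$. Then $V^i[g]\in E$ and
$$
V^i[b]\equiv[f]\,V^i[g]\mod V^{i+1}W(I)+J.
$$
Using this for $i=0,\dots,a-1$, we get $W(I)=[f]E+tW(I)+J$. Now apply \eqref{eq-Cech} and (i).

For (iii): By \eqref{eq-Cech} we have $[f]y\in tW(I)+J$. Every $b\in W(I_j)$ is congruent to $\sum_{i<a}V^i[b_i]$ modulo $tW(I)$. So we can write
\begin{equation}\label{eq-relation}
[f]\,y=t(m)+\sum_{j}\sum_{i<a}V^i[fg_{ij}],
\end{equation}
with $m\in W(I)$ and $g_{ij}\in R_j$ homogeneous of degree $-d$. For $i<a$ we have
$$
\phi(V^i[fg_{ij}])=[f]\,V^i[f^{q-p^i}g_{ij}^q]\in[f]E_j.
$$
Applying $\phi$ to \eqref{eq-relation} therefore gives
$$
[f]\,s=qm,\qquad\text{where $s=[f]^{q-1}\phi(y)-e$ for some $e\in\textstyle\sum_jE_j$.}
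$$
In the component of index $a+i$, this equation reads $(f^{p^i})^q\,s_{a+i}=m_i^q$. Since $R$ is factorial, $f^{p^i}$ divides $m_i$ for every $i\geq0$. In other words, $m=[f]z$ with $z\in E$. Now \eqref{eq-relation} gives $\pi(y)=t\,\pi(z)$. Multiplication by $[f]$ is injective on $W(R)$, so $s=qz$, and $\psi(y)=\rho(s)=q\,\rho(z)$.
\end{proof}

\begin{proposition}\label{prop-hypersurface}
We have $\eps(\PP^N,\II)=0$.
\end{proposition}

\begin{proof}
Write $[f]^{q-1}=\sum_wc_wx^w$. By Lemma \ref{lemma-series} we have $c_w\in p^{h(w)}W$, and the exponents which occur satisfy $|w|=(q-1)d$ and $w_j\geq0$ for all $j$. We compare the two traces and the number of points with
$$
c:=\sum_{u\in\Delta}c_{(1-q)u}.
$$
Note that $h((1-q)u)=h(u)$.

First, the coefficient of $x^u$ in $[f]^{q-1}x^{qu}$ is $c_{(1-q)u}$, so $\Tr(\psi)=c$. By Lemma \ref{lemma-key}, the hypotheses of Lemma \ref{lemma-trace}(ii) hold for $\pi|_P$ and $\beta=\psi/q$. Since $\phi=q\theta^{-1}$ on $M_K$, we obtain
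$$
T(\PP^N,\II)=(-1)^N\Tr(\phi\mid M_K)\equiv(-1)^Nc\mod q.
$$

Second, $H^N(\PP^N,\II)=I/\sum_jI_j$ has the basis $fx^u$, $u\in\Delta\cap\Z^{N+1}$, and $\phi(fx^u)=f\cdot f^{q-1}x^{qu}$. The diagonal entries of $\phi$ are thus the $c_{(1-q)u}$ modulo $p$. The terms of $c$ with $u\notin\Z^{N+1}$ are divisible by $p$. Hence $\bar T(\PP^N,\II)$ is the class of $(-1)^Nc$ in $k$.

It remains to show that $\#U(k)\equiv(-1)^Nc$ modulo $q$, where $U=\{f\neq0\}\subset\PP^N$. A point $\alpha\in k^{N+1}$ defines a continuous homomorphism $W(k[x_0,\dots,x_N]^\perf)\to W$. It sends $[f]^{q-1}$ to $1$ if $f(\alpha)\neq0$, and to $0$ otherwise. Summing over $\alpha$ gives
$$
(q-1)\,\#U(k)=\sum_wc_w\prod_{j=0}^N\ \sum_{\lambda\in k}[\lambda^{w_j}],
$$
with the convention $0^0=1$. By orthogonality of the characters of $k^\times$,
$$
\sum_{\lambda\in k}[\lambda^{w_j}]=
\begin{cases}
q&\text{if $w_j=0$,}\\
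q-1&\text{if $w_j>0$ and $w_j\in(q-1)\Z[1/p]$,}\\
0&\text{otherwise.}
\end{cases}
$$
So modulo $q$ we need only consider $w=(1-q)u$ with $u\in\Z[1/p]^{N+1}$, $|u|=-d$ and all $u_j<0$. If such a $u$ is not in $\Delta$, then $h(u)>a$ and $q$ divides $c_w$. Therefore $(q-1)\,\#U(k)\equiv(q-1)^{N+1}c$ modulo $q$, as required.
\end{proof}

\section{The number of rational points modulo powers of $p$}

\subsection{}
We use Chow's lemma in the following well-known form.

\begin{lemma}\label{lemma-Chow}
Every integral proper $k$-scheme $X$ has a nonzero coherent ideal whose blow-up is projective over $k$.
\end{lemma}

\begin{proof}
The usual form of Chow's lemma provides a birational morphism $Y\to X$ with $Y\subset\PP^m$ closed and integral. Write its rational inverse as $(1:g_1:\dots:g_m)$ with $g_j\in k(X)$. Let $\mc{F}$ be the fractional ideal generated by $1,g_1,\dots,g_m$, and let $\mc{A}\subset\OO_X$ be the annihilator of $\mc{F}/\OO_X$. Let $X'$ be the blow-up of the nonzero ideal $\mc{A}\mc{F}\subset\OO_X$. The fractional ideal $\mc{F}\OO_{X'}$ is a factor of an invertible ideal, hence invertible. So the rational map from $X'$ to $Y$ is a morphism over $X$. It is projective because $X'\to X$ is projective and $Y\to X$ is separated. Thus $X'$ is projective over $k$.
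\end{proof}

\begin{thm}\label{thm-congruence}
For every proper $k$-scheme $X$ we have $\eps(X)=0$. That is, \eqref{eq-Katz} and \eqref{eq-BBE} hold.
\end{thm}

\begin{proof}
Suppose first that $X\subset\PP^N$, $N\geq1$, is defined by nonzero forms $f_1,\dots,f_r$ of positive degree. We use induction on $r$. The cohomology of $W_n\OO_{\PP^N}$ is $W_n(k)$ in degree zero, and $\#\PP^N(k)\equiv1$ modulo $q$. This settles $r=0$. The case $r=1$ then follows from Proposition \ref{prop-hypersurface} and Lemma \ref{lemma-additive}(i). For $r\geq2$, let $X_1$ be defined by $f_1,\dots,f_{r-1}$ and $X_2$ by $f_r$. The set $X_1\cup X_2$ is defined by the $r-1$ forms $f_1f_r,\dots,f_{r-1}f_r$. So Lemma \ref{lemma-additive}(ii),(iii) gives $\eps(X)=\eps(X_1\cap X_2)=0$.

In general we use induction on $\dim X$, starting with the empty scheme. An irreducible component meets the union of the others in dimension $<\dim X$. By Lemma \ref{lemma-additive}(ii),(iii) we may therefore suppose that $X$ is integral. Let $X'\to X$ be a blow-up as in Lemma \ref{lemma-Chow}. Its center and the preimage of the center have dimension $<\dim X$. Hence $\eps(X)=\eps(X')=0$ by Lemma \ref{lemma-additive}(iv).
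\end{proof}

\subsection{}
The passage to finite length rests on two facts from linear algebra.

\begin{lemma}\label{lemma-bijective}
Let $n\geq2$, and let $H$ be a free $W_n(k)$-module of finite rank. Let $F,V$ be additive endomorphisms of $H$ with $FV=VF=p$ and $V^n=0$. Then $F$ is bijective.
\end{lemma}

\begin{proof}
Each $V^iH/V^{i+1}H$ is a quotient of $H/VH$, so
$$
(\#(H/pH))^n=\#H\leq(\#(H/VH))^n.
$$
Since $pH\subset VH$, this forces $VH=pH=VFH$. Thus $H=FH+\ker(V)$. But $\ker(V)\subset\ker(p)=p^{n-1}H\subset pH\subset FH$. So $F$ is a surjective endomorphism of a finite group.
\end{proof}

\begin{lemma}\label{lemma-reduction}
Let $M$ be a finitely generated $W$-module with an endomorphism $\phi$. If $M/p^n$ is free over $W_n(k)$, then so is $M[p^n]:=\ker(p^n:M\to M)$, and
$$
\Tr(\phi\mid M/p^n)-\Tr(\phi\mid M[p^n])\equiv\Tr(\phi\mid M_K)\mod p^n.
$$
\end{lemma}

\begin{proof}
Choose a resolution $0\to L_1\to L_0\to M\to0$ by free $W$-modules of finite rank, and lift $\phi$ to it. We get an exact sequence
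$$
0\to M[p^n]\to L_1/p^n\to L_0/p^n\to M/p^n\to0.
$$
The last three terms are free over the local ring $W_n(k)$. So the sequence breaks up into two short exact sequences of free modules. By additivity of the trace, both sides of the congruence are equal to $\Tr(\phi\mid L_0)-\Tr(\phi\mid L_1)$ modulo $p^n$.
\end{proof}

\begin{corollary}\label{cor-main}
Let $X$ be a proper $k$-scheme and $n\geq1$. Suppose that every $H^i(X,W_n\OO_X)$ is free over $W_n(k)$. Then
$$
\sum_{i}(-1)^i\Tr(F^a\mid H^i(X,W_n\OO_X))\equiv\#X(k)\mod p^{\min\{a,n\}}.
$$
\end{corollary}

\begin{proof}
For $n=1$ this is \eqref{eq-Katz}, which is part of Theorem \ref{thm-congruence}. Let $n\geq2$. By Lemma \ref{lemma-bijective}, $F$ is bijective on every $H^i(X,W_n\OO_X)$. By \eqref{eq-ses} and the five lemma it is bijective on $H^i(X,W_{jn}\OO_X)$ for all $i$ and $j$, and hence on $M^i=H^i(X,W\OO_X)$.

In particular $t^jM^i=q^jM^i$ for all $j$. So $M^i$ is $p$-adically complete and $M^i/qM^i$ is finite, which shows that $M^i$ is finitely generated over $W$. Since $V^n=p^nF^{-n}$ on $M^i$, the sequence \eqref{eq-les} yields, for all $i\in\Z$, exact sequences
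$$
0\to M^i/p^n\to H^i(X,W_n\OO_X)\xr{F^{-n}\circ\delta}M^{i+1}[p^n]\to0.
$$
The maps commute with $\phi$, and they are $W$-linear because $\delta$ is $\sigma^n$-linear.

If $M^{i+1}[p^n]$ is free over $W_n(k)$, then the sequence splits. In that case $M^i/p^n$ is free, and so is $M^i[p^n]$ by Lemma \ref{lemma-reduction}. As $M^i=0$ for $i>\dim X$, descending induction shows that all these modules are free. Using Lemma \ref{lemma-reduction} again, we get
\begin{align*}
\sum_i(-1)^i\Tr(\phi\mid H^i(X,W_n\OO_X))
&=\sum_i(-1)^i\bigl(\Tr(\phi\mid M^i/p^n)-\Tr(\phi\mid M^i[p^n])\bigr)\\
&\equiv\sum_i(-1)^i\Tr(\phi\mid M^i_K)\mod p^n.
\end{align*}
By Theorem \ref{thm-congruence}, the last sum is congruent to $\#X(k)$ modulo $p^a$.
\end{proof}

\begin{example}
Let $X\subset\PP^N$ be a hypersurface of degree $d$ with $1\leq d\leq N$. Its ideal has no cohomology, so $H^*(X,W_n\OO_X)$ is $W_n(k)$ in degree zero for every $n$. Taking $n=a$, we recover Ax's congruence $\#X(k)\equiv1$ modulo $q$ \cite{Ax}. For a line in $\PP^2$ the trace is $1$ and there are $q+1$ points. Hence the exponent $\min\{a,n\}$ cannot be replaced by $n$.
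\end{example}

\end{document}
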